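\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, times}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Id}{Id}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\ca}{\check{\alpha}}
\newcommand{\cR}{\check{R}}
\newcommand{\cJ}{\check{J}}
\newcommand{\pe}{\mathsf{e}}
\newcommand{\ph}{\mathsf{h}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\tree}{\mathbf{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
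\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}
\title{A short proof of the algebraic Giroux criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Avdek's theorem that the contact homology of a neighborhood of a convex hypersurface is the derived tensor product of the two augmentations of its dividing set. A minimum principle splits the chain-level algebra into two halves. Each half is contractible by the count of one cylinder per orbit, and a product filling identifies its augmentation. The proof uses neither holomorphic foliations nor the invariance of contact homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a closed convex hypersurface with invariant neighborhood $(\R_{\tau} \times W, \xi)$. When $\dim W = 2$, Giroux's criterion \cite{Giroux} reads off the tightness of $\xi$ from the dividing set. In every dimension, Avdek \cite{Avdek} computed the sutured contact homology of the neighborhood from the dividing set and its two fillings. This gives a test for tightness, since overtwisted manifolds have zero contact homology. We know of no proof of his theorem other than the original one. Here we give a shorter proof, which relies on none of the lemmas of \cite{Avdek}.

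\subsection{Setup for main results}\label{Sec:Setup}

We describe $W$ as the union of two Liouville fillings $(V^{\pm}, \beta^{\pm})$ of a closed strict contact manifold $(\Gamma, \ca)$. Let $\F \supset \Q$ be a field. The coefficient ring $\Ring$ is $\F$, the ring $\F[\mathfrak{c}^{\pm 1}]$ recording relative first Chern numbers, or the group ring $\F[H_{2}(W)]$.

Suppose that $\ca$ is \emph{$L$-non-degenerate}, meaning that its closed Reeb orbits of action $\leq L < \infty$ are non-degenerate. The good orbits among them freely generate the chain-level contact homology $\A = \A(\ca, L)$, a commutative differential graded algebra (CDGA). The fillings give augmentations
\begin{equation*}
\epsilon^{\pm}: \A \to \Ring,
\end{equation*}
and $\Ring_{\epsilon^{\pm}}$ denotes $\Ring$ with the resulting $\A$-module structure. We count curves using Pardon's construction \cite{Pardon}, with the conventions of \S \ref{Sec:Virtual}.

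A sequence $(h_{i}\ca, L_{i})$ of such pairs is \emph{$CH$-admissible} if the functions $h_{i} < 1$ decrease strictly, they converge uniformly to a positive function, and $L_{i} \to \infty$. Contact homology $CH$ is the colimit of the homologies along such a sequence.

\subsection{Statement of the main results}

The following is \cite[Theorem 1.2.1]{Avdek}.

\begin{thm}\label{Thm:Main}
Fix $(\ca, L)$ and the data defining $\A$ and $\epsilon^{\pm}$. There are $L' > L$, an $L'$-non-degenerate contact form $\alpha$ for $(\R_{\tau} \times W, \xi)$, and geometric and perturbative data for which $\A(\alpha, L')$ is quasi-isomorphic, as a CDGA, to the homotopy pushout of $\epsilon^{+}$ and $\epsilon^{-}$. In particular,
\begin{equation*}
H\A(\alpha, L') \cong \Ring_{\epsilon^{+}} \Lotimes_{\A} \Ring_{\epsilon^{-}}.
\end{equation*}
Furthermore:
\begin{enumerate}
\item With $\Ring = \C$ and $\Z/2\Z$ grading, $H\A(\alpha, L') \neq 0$ iff the $\epsilon^{\pm}$ are DG-homotopic.
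\item Each $CH$-admissible sequence for $\Gamma$ gives a $CH$-admissible sequence for $(\R_{\tau} \times W, \xi)$ for which these conclusions hold term by term.
\end{enumerate}
\end{thm}

We also recover \cite[Theorem 1.2.2]{Avdek}. Call $\A$ \emph{sublinear} if the differential of each generator has only constant and linear terms.

\begin{cor}\label{Cor:Sublinear}
If $\Ring = \F$ and $\A$ is sublinear, then $H\A(\alpha, L') = 0$ iff $H\epsilon^{+} \neq H\epsilon^{-}$. If all the algebras of a $CH$-admissible sequence for $\Gamma$ are sublinear, then $CH(\R_{\tau} \times W, \xi) = 0$ iff the maps $H\epsilon^{\pm}: CH(\Gamma) \to \F$ differ.
\end{cor}

\subsection{Proof strategy and earlier work}

Near $\Gamma$ the form $\alpha$ is determined by a function $H$ on the plane with one maximum $\pe$ and two saddles $\ph^{\pm}$ of equal height. Each orbit $\gamma$ of $\Gamma$ gives three orbits $\pe_{\gamma}, \ph^{+}_{\gamma}, \ph^{-}_{\gamma}$. The proof has three steps.
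\begin{enumerate}
\item The function $H$ satisfies a minimum principle along holomorphic curves. Hence the $\pe_{\gamma}$ generate a copy of $\A$, the $\pe_{\gamma}$ and $\ph^{\pm}_{\gamma}$ generate a subalgebra $\B^{\pm}$, and $\A(\alpha, L') = \B^{+} \otimes_{\A} \B^{-}$.
\item One cylinder joins $\ph^{\pm}_{\gamma}$ to $\pe_{\gamma}$. A triangular change of variables then shows $H\B^{\pm} = \Ring$.
\item The algebra $\B^{+}$ does not depend on $V^{-}$, so we may compute it on the double of $V^{+}$. The product of that double with a circle is filled by $\hV^{+} \times T^{\ast}S^{1}$, and this filling extends $\epsilon^{+}$ over $\B^{+}$. The same applies to $\B^{-}$.
\end{enumerate}
Thus the $\B^{\pm}$ are semi-free resolutions of the $\Ring_{\epsilon^{\pm}}$, which is the theorem.

The closest earlier work is \cite{Avdek} itself. From it we take the placement of copies of $\Gamma$ over critical points (see also \cite{Vaugon}), the use of an elliptic and a hyperbolic copy as a resolution, and the extension of perturbations from a holomorphic hypersurface. That proof uses five copies of $\Gamma$ and realizes a cylinder object on $\C \times \Gamma$. It foliates several symplectizations and interpolating cobordisms by holomorphic hypersurfaces, traps perturbed curves in the leaves by an asymptotic analysis of each type of end, and obtains its quasi-isomorphisms from functoriality. The three steps above replace all of this.

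Several other ingredients are known. Lemma \ref{Lemma:Minimum}(2) is a variant of the integrated maximum principle of \cite[Lemma 7.2]{AS}. The cylinder in step (2) is the one predicted by Morse--Bott theory \cite{Bourgeois}. Winding arguments like that of Lemma \ref{Lemma:Filling} are standard, cf.\ \cite{MorenoSiefring}, and the filling $\hV \times T^{\ast}S^{1}$ is used for a different purpose in \cite{AZ}. Lemma \ref{Lemma:Null} is due to Dimitroglou Rizell \cite{ALZ}. For Legendrian analogues of the theorem see \cite{Ekholm} and the pushout formulas of \cite{AE, Asplund}.

\subsection{Outline of the article}

\S \ref{Sec:Algebra} contains the algebra and \S \ref{Sec:Prelim} the background that we quote. \S \ref{Sec:Dynamics} constructs the contact forms and almost complex structures. \S \ref{Sec:Curves} locates the holomorphic curves. \S \ref{Sec:Proofs} compares their virtual counts and proves the main results.

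\section{Algebra}\label{Sec:Algebra}

\subsection{Triangular extensions}

A CDGA $\B$ is a \emph{triangular extension} of $\A$ if it is obtained by freely adjoining a finite ordered set of generators, the differential of each involving only $\A$ and earlier generators. Give the generators rapidly increasing weights, so that the differential of each has smaller weight. Filtering by weight shows that $\B$ is a semi-free $\A$-module. Hence $-\otimes_{\A} \B$ preserves quasi-isomorphisms \cite[\S 6]{FHT}. When ordered by action, the orbits make $\A(\ca, L)$ a triangular extension of $\Ring$.

\begin{lemma}\label{Lemma:Contractible}
Let $\B$ be freely generated over $\Ring$ by $e_{1}, h_{1}, \dots, e_{m}, h_{m}$. Suppose that $\partial h_{i} = c_{i}e_{i} + P_{i}$, where $c_{i}$ is a unit and $P_{i}$ involves only generators of index less than $i$. Then $H\B = \Ring$, so every augmentation of $\B$ is a quasi-isomorphism.
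\end{lemma}

\begin{proof}
The $h_{i}$ and $\partial h_{i}$ are also free generators. Since $\Q \subset \Ring$, the free algebra on such pairs has homology $\Ring \cdot 1$.
\end{proof}

\begin{lemma}\label{Lemma:Null}
A $\Z/2\Z$-graded triangular extension $\D$ of $\C$ has non-zero homology iff it has an augmentation.
\end{lemma}

\begin{proof}
An augmentation prevents $1$ from being a boundary. For the converse, let $I$ be the nilpotent ideal generated by the odd generators $v_{i}$. An augmentation is a common zero of the $\partial v_{i}$ in the polynomial ring $\D/I$. If there is none, the Nullstellensatz gives even elements $p_{i}$ with $\sum p_{i}\partial v_{i} \in 1 + I$. Put $x = \sum p_{i}v_{i}$. Then $\partial x \in 1 + I$ is invertible, its inverse is a cycle, and $1 = \partial((\partial x)^{-1}x)$.
\end{proof}

\subsection{Cylinders and derived tensor products}\label{Sec:Cylinders}

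Let $\A$ be a triangular extension of $\Ring$ with generators $v$. A \emph{cylinder} for $\A$ is a semi-free extension $I^{+} \otimes I^{-}: \A \otimes \A \to \A^{c}$ with a surjective quasi-isomorphism $\pi: \A^{c} \to \A$ satisfying $\pi I^{\pm} = \Id$. Two augmentations $\epsilon^{\pm}$ are \emph{DG-homotopic} if $\epsilon^{+} \otimes \epsilon^{-}$ extends to an augmentation of a cylinder.

We recall the standard cylinder \cite[\S 2.2]{FOT}. Adjoin to $\A$ free generators $\hat{v}$ and $\partial \hat{v}$, with $|\hat{v}| = |v| + 1$, and let $\pi$ kill them. Let $\iota$ be the odd derivation which sends $v$ to $\hat{v}$ and kills the new generators. The derivation $\theta = \iota\partial + \partial\iota$ kills the new generators, and $\theta v = \partial\hat{v} + \iota\partial v$. It is therefore triangular, hence locally nilpotent. Let $I^{+}$ be the inclusion and let $I^{-} = \exp(\theta)|_{\A}$. Then
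\begin{equation}\label{Eq:Cylinder}
\partial \hat{v} = I^{-}v - I^{+}v + (\text{terms in generators indexed before } v).
\end{equation}
So $\A^{c}$ is a triangular extension of $\A \otimes \A$ by the $\hat{v}$. It maps to any other cylinder relative to $\A \otimes \A$, by lifting one generator at a time through the surjective quasi-isomorphism. It therefore suffices for testing DG-homotopy.

The \emph{homotopy pushout} of $\epsilon^{+}$ and $\epsilon^{-}$ is
\begin{equation*}
\D = \Ring_{\epsilon^{+}} \otimes_{\A} \A^{c} \otimes_{\A} \Ring_{\epsilon^{-}}.
\end{equation*}
It is a triangular extension of $\Ring$, and its augmentations are exactly the DG-homotopies between the $\epsilon^{\pm}$.

\begin{lemma}\label{Lemma:Pushout}
Suppose that $\epsilon^{\pm}$ extends to a quasi-isomorphism $\B^{\pm} \to \Ring$, where $\B^{\pm}$ is a triangular extension of $\A$. Then $\B^{+} \otimes_{\A} \B^{-}$ is quasi-isomorphic to $\D$ as a CDGA, and its homology is $\Ring_{\epsilon^{+}} \Lotimes_{\A} \Ring_{\epsilon^{-}}$.
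\end{lemma}

\begin{proof}
Both $\B^{+} \otimes \B^{-}$ and $\A^{c}$ are triangular over $\A \otimes \A$, so both arrows in
\begin{equation*}
\B^{+} \otimes_{\A} \B^{-} \longleftarrow (\B^{+} \otimes \B^{-}) \otimes_{\A \otimes \A} \A^{c} \longrightarrow \D
\end{equation*}
are quasi-isomorphisms. So is $\B^{+} \otimes_{\A} \B^{-} \to \Ring_{\epsilon^{+}} \otimes_{\A} \B^{-}$. The target computes the derived tensor product, because $\B^{-}$ is a semi-free resolution of $\Ring_{\epsilon^{-}}$.
\end{proof}

\section{Preliminary geometric notions}\label{Sec:Prelim}

\subsection{Convex hypersurfaces}

Away from its skeleton, the completion $\hV^{\pm}$ is $(0, \infty)_{\rho} \times \Gamma$ with $\beta^{\pm} = \rho\ca$. Glue the two completions to $\R_{q} \times \Gamma$ by $q = \pm 1/\rho$. The result is $W$, with dividing set $\{ q = 0 \}$. We set $q = \pm\infty$ on the skeleta. The contact structure on $M = \R_{\tau} \times W$ is
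\begin{equation*}
\xi = \ker(\beta^{\pm} \pm d\tau) \ \text{ over } \hV^{\pm}, \qquad \xi = \ker(\ca + q\, d\tau) \ \text{ where } |q| < \infty.
\end{equation*}
As in \cite{Avdek}, we take this gluing as the description of $W$; see \cite{DG} for its generality. We write $\cR$ for the Reeb field of $\ca$, $\xi_{\Gamma}$ for its kernel, and $a(\gamma)$ for the action of an orbit.

\subsection{Holomorphic curves}\label{Sec:CurveFacts}

On a symplectization $\R_{s} \times Y$ with Reeb field $R$, almost complex structures are $\R$-invariant, satisfy $J\partial_{s} = R$, and restrict to $d\alpha$-compatible structures on $\xi$. On a filling they are tame, and of this form at infinity. We put $d^{c}f = -df \circ J$.

A \emph{curve} is a connected holomorphic curve $u$ of genus zero, asymptotic to closed orbits, with exactly one positive puncture. We write $\Sigma$ for its domain with the punctures filled in. We use the following facts.
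\begin{enumerate}
\item In a symplectization $u^{\ast}d\alpha \geq 0$. If this form vanishes on an open set, then $u$ covers a trivial cylinder \cite{HWZ}.
\item A curve not contained in a holomorphic hypersurface meets it in a discrete set, by the similarity principle \cite[\S 2.3]{MS}.
\item Let $u$ be a curve with $u^{\ast}d\alpha \not\equiv 0$ and non-degenerate ends in a $4$-dimensional symplectization. Put $2c_{N} = \ind u - 2 + \#\{\text{ends of even } \CZ\}$. Then the $\xi$-component of $du$ has at most $c_{N}$ zeros \cite[\S 5]{HWZ}. If $u$ is immersed and $\ind u > c_{N}$, then $u$ is regular \cite[Theorem 1]{Wendl}.
\end{enumerate}

\subsection{Virtual counts}\label{Sec:Virtual}

In \cite{Pardon}, the compact moduli spaces $\Mbar(\tree)$ of buildings are indexed by decorated trees $\tree$ with one input orbit. A \emph{thickening datum} consists of a codimension $2$ submanifold of the target, which places marked points, and a finite dimensional space of inhomogeneous terms for the Cauchy--Riemann equation, vanishing near punctures and nodes. Both are $\R$-invariant on symplectizations and cylindrical ends. A finite set of data for subtrees of $\tree$ defines a \emph{thickened moduli space} of solutions of the perturbed equation. A solution is \emph{regular} if the linearization there is onto. We use three properties of the construction.
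\begin{enumerate}
\item[(P1)] The thickened moduli spaces, with their regular loci and orientation lines, form implicit atlases compatible with contraction and concatenation of trees. The only condition on the set of thickening data is \emph{covering}: each building must be regular in some thickening. The set of all data has this property \cite[\S 3]{Pardon}.
\item[(P2)] The counts are extracted from these atlases alone, by an induction on trees \cite[\S 4]{Pardon}. The step for $\tree$ involves only its degenerations and their subtrees, and can be carried out whatever was chosen earlier.
\item[(P3)] The counts satisfy the master equations, so they define differentials and augmentations. They vanish on empty moduli spaces, and equal the signed counts on regular moduli spaces of dimension $0$ \cite[Theorem 1.1]{Pardon}.
\end{enumerate}

We adopt three conventions, none of which affects the atlas axioms. First, we use only trees whose input satisfies the action bound. Second, we may discard thickening data, as in \cite[\S 8.5]{Avdek}, and shrink thickened moduli spaces to open neighborhoods of $\Mbar(\tree)$. We do so compatibly with subtrees and keeping the covering property, and we regard these choices as part of the perturbative data.

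Third, all of our manifolds will map to $W$, and we label a vertex by the relative homology class of its image in $W$ instead of its homotopy class. This replaces finitely many moduli spaces by their disjoint union. The label determines the index and the weight in $\Ring$. Thus a label-preserving identification of counts is valid for each of the rings of \S \ref{Sec:Setup}.

\section{Reeb dynamics and almost complex structures}\label{Sec:Dynamics}

\subsection{Contact forms on $\R_{\tau} \times W$}\label{Sec:Forms}

Let $\U$ be the plane with coordinate $z = q + i\tau$, so that $\U \times \Gamma \subset M$. Fix smooth even functions $k, \ell, \psi$ of one variable as follows.
\begin{enumerate}
\item $k$ is convex, equals $1$ exactly on $[-\frac{1}{2}, \frac{1}{2}]$, and equals $|x|$ for $|x| \geq \frac{3}{2}$.
\item $\ell = 1$ on $[-1, 1]$, $\ell' < 0$ on $(1, \infty)$, $\ell(2) = \frac{1}{2}$, and $\ell \to 0$ at infinity.
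\item $\psi(q) = q^{2}$ near $0$. Its only other critical points are non-degenerate maxima at $\pm\frac{1}{4}$, with $\psi(\frac{1}{4}) < 1$.
\end{enumerate}
Put $H_{0} = \ell(\tau)k(x)$ with $x = q/\ell(\tau)$. Then
\begin{equation}\label{Eq:H0}
\partial_{q}H_{0} = k', \quad \partial_{\tau}H_{0} = \ell' \cdot (k - xk'), \quad |k'| \leq 1, \quad 0 \leq k - xk' \leq k.
\end{equation}
So the critical set of $H_{0}$ is the rectangle $P = \{ |q| \leq \frac{1}{2},\ |\tau| \leq 1\}$. Let $G$ be supported in $\{ |q| < \frac{3}{2},\ |\tau| < 2\}$ and equal to $\tau^{2} + \psi(q)$ near $P$. For small $\delta > 0$, the function
\begin{equation*}
H = H_{\delta} = H_{0} - \delta G
\end{equation*}
has the following properties.
\begin{enumerate}
\item[(H1)] $H = |q|$ where $|q| \geq \frac{3}{2}$, and also where $|\tau| \geq 2$ and $H \geq \frac{3}{4}$.
\item[(H2)] Its critical points are a maximum $\pe = 0$, near which $H = 1 - \delta|z|^{2}$, and non-degenerate saddles $\ph^{\pm} = \pm\frac{1}{4}$ with common value $c = 1 - \delta\psi(\frac{1}{4}) > \frac{7}{8}$.
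\item[(H3)] On the lines $q = \pm\frac{1}{4}$ we have $H < c$ except at the saddles.
\end{enumerate}
Indeed, near $P$ we have $\tau\partial_{\tau}H < 0$ for $\tau \neq 0$, and $H = k - \delta\psi$ for $\tau = 0$. Away from $P$, the conditions $dH_{0} \neq 0$ and $H_{0}|_{q = \pm 1/4} < 1$ are stable under the perturbation. We call
\begin{equation*}
E = \{ |q| \leq \tfrac{1}{4},\ \tau^{2} + \psi(q) \leq \psi(\tfrac{1}{4}) \} \subset P
\end{equation*}
the \emph{eye}. It contains the three critical points, and $H = c$ on its boundary.

Our contact form is
\begin{equation*}
\alpha = (\ca + q\, d\tau)/H.
\end{equation*}
By (H1) it extends over the skeleta as $\beta^{\pm} \pm d\tau$. There we set $H = \infty$.

We make one change of coordinates. Let $g$ be supported near $\pe$ and equal to $-q\tau/2$ on a smaller neighborhood. Reparameterize each $\{z\} \times \Gamma$ by the time $g(z)$ flow of $\cR$. Then $\alpha = (\ca + \mu)/H$, where $\mu = q\, d\tau + dg$ equals $\frac{1}{2}|z|^{2}d\arg z$ near $\pe$. For $v \in T\U$, let $\tilde{v} = v - \mu(v)\cR$ be its lift to $\xi$. Then
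\begin{equation}\label{Eq:Reeb}
\xi = \xi_{\Gamma} \oplus \widetilde{T\U}, \qquad R = H\cR + \tilde{X}_{H}, \qquad \text{where } d\mu(X_{H}, \cdot) = -dH.
\end{equation}

Put $L' = L/c$. The $\cR$-orbits of action $\leq L$ are isolated, so there is a gap in the action spectrum just above $L$. We take $\delta$ so small that $(L, L']$ lies in this gap and $\delta L < \pi$. On $E$ we have $X_{H} = -\delta X_{G}$, and the periods of non-constant orbits of $X_{G}$ in $E$ are bounded below. So we may also assume that those of $X_{H}$ in $E$ exceed $L'$.

\subsection{Closed doubles}\label{Sec:Doubles}

Apply the same construction to the pair $(V^{+}, V^{+})$, and close it up in the $\tau$ direction as follows. Let $\tau_{1} > 4$ be so large that every closed $\cR$-orbit has action greater than $\ell(\tau_{1})L'$. Change $\ell$ on $\{|\tau| > \tau_{1}\}$, so that $\ell' < 0$ on $(1, \tau_{1} + 1)$ and $\ell$ is constant on the \emph{band} $\{ |\tau| \geq \tau_{1} + 1\}$. Now let $\tau$ range over $S^{1} = \R/\Lambda\Z$, with $\Lambda > 2\tau_{1} + 2 + L'$, so that the band is longer than $L'$. We take $|\tau| \leq \Lambda/2$.

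This gives a closed contact manifold $(Y^{+}, \alpha)$, in which $\U$ is a cylinder. Define $Y^{-}$ from $(V^{-}, V^{-})$ in the same way. The manifolds $M$ and $Y^{\pm}$ share the open set
\begin{equation*}
U^{\pm} = \{ |\tau| < \tau_{1},\ \pm q > -\tfrac{1}{2} \},
\end{equation*}
on which their contact forms agree. We will fix $\tau_{1}$ after Proposition \ref{Prop:Confine}.

\begin{lemma}\label{Lemma:Orbits}
In $M$ and in $Y^{\pm}$, the orbits of action $\leq L'$ are the copies $\pe_{\gamma}, \ph^{+}_{\gamma}, \ph^{-}_{\gamma}$, over the three critical points, of the $\cR$-orbits $\gamma$ with $a(\gamma) \leq L$. They are non-degenerate, they are good iff $\gamma$ is, and
\begin{equation*}
|\pe_{\gamma}| = |\gamma|, \qquad |\ph^{\pm}_{\gamma}| = |\gamma| + 1.
\end{equation*}
Every closed regular level curve of $H$ lies in the eye or meets the band.
\end{lemma}

\begin{proof}
A closed regular level curve which avoids the band bounds a disk. By the Poincar\'e--Hopf theorem, the disk contains $\pe$ and neither saddle. The curve cannot cross $\partial E$, so it lies in $E$.

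Where $|q| \geq \frac{3}{2}$ we have $R = \pm\partial_{\tau}$, so there are no short orbits. Elsewhere $R$ projects to $X_{H}$. A non-constant closed $X_{H}$-orbit in $E$ has period greater than $L'$. So does one which meets the band, since it crosses the band at a constant speed $|k'| \leq 1$. Over a critical point, the copy of $\gamma$ has action $a(\gamma)/H$. This exceeds $L'$ in the band. At $\pe$ and $\ph^{\pm}$ it is at most $L'$ iff $a(\gamma) \leq L$.

The linearized flow along a copy of $\gamma$ is the sum of those of $\gamma$ and $X_{H}$. The second summand is a rotation by $-2\delta a(\gamma) \in (-2\pi, 0)$ at $\pe$ and is positive hyperbolic at $\ph^{\pm}$. It contributes $-1$ and $0$ to $\CZ$, respectively, whatever the multiplicity of $\gamma$.
\end{proof}

We frame the copies of $\gamma$ by a framing of $\gamma$ and the constant frame of $\U$. In $W$ they are identified with $\gamma$ by sliding along the $q$-axis.

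\subsection{Almost complex structures}\label{Sec:J}

Let $\cJ$ be the given almost complex structure on $\R \times \Gamma$. Over $\{|q| \leq 2\}$ we define $J$ on $\xi$ by
\begin{equation}\label{Eq:J}
J|_{\xi_{\Gamma}} = \cJ, \qquad J\tilde{v} = \widetilde{jv},
\end{equation}
where $j$ is a complex structure on $\U$, standard outside a small neighborhood of $\pe$. Extend $J$ over $\{|q| \geq 2\}$ so that it is $\tau$-invariant there. We make these choices for $M$ and the $Y^{\pm}$ independently of $\tau_{1}$ and $\Lambda$, and so that they agree on the $U^{\pm}$. Over each critical point lies a holomorphic hypersurface $\R \times \Gamma$.

We choose $j$ near $\pe$ so that $J$ is a product. Put
\begin{equation*}
y = z/\sqrt{H}, \qquad \sigma = s - |y|^{2}/4, \qquad w = e^{-2\delta\sigma}y, \qquad \phi = \arg z.
\end{equation*}
Near $\pe$ we have $\alpha = (1 + \delta|y|^{2})\ca + \frac{1}{2}|y|^{2}d\phi$ and $R = \cR - 2\delta\partial_{\phi}$. Consider the structure
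\begin{equation}\label{Eq:Product}
J = \cJ \oplus i \quad \text{on } (\R_{\sigma} \times \Gamma) \times \C_{w}.
\end{equation}
It is invariant under $s$-translation and sends $\partial_{s}$ to $R$. From $d^{c}\sigma = \ca$ and $d^{c}\log|y| = d\phi + 2\delta\ca$ we get $d^{c}s = \alpha$, so it preserves $\xi$. It also preserves $\xi_{\Gamma}$ and the span of $\partial_{s}, \cR, T\U$. Hence it has the form \eqref{Eq:J}, for a $j$ which is standard at $\pe$. This is our choice.

\section{Holomorphic curves}\label{Sec:Curves}

Throughout this section, positive ends have action at most $L'$. All ends then lie over $\pe$ or $\ph^{\pm}$. In \S\S \ref{Sec:Min}--\ref{Sec:Leading}, $u$ is a curve in the symplectization of $M$ or of $Y^{\pm}$. The function $H \circ u$ extends continuously to $\Sigma$.

\subsection{A minimum principle}\label{Sec:Min}

\begin{lemma}\label{Lemma:Minimum}
\begin{enumerate}
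\item $H \circ u$ has no local minimum over a regular point of $H$ with $|q| < 2$.
\item Let $t < 1$ be a regular value of $H$ and of $H \circ u$. Let $\Sigma_{0}$ be a non-empty union of components of $\{ H \circ u \leq t\}$ which omits the positive puncture. Then the projection of $\partial\Sigma_{0}$ is not null-homologous in the curve $\{H = t\} \subset \U$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the regular set of $H$, put
\begin{equation*}
m = d\mu(X_{H}, jX_{H}) > 0, \qquad \eta = -m^{-1}dH \circ j \in \Omega^{1}(\U).
\end{equation*}
Then $\eta(X_{H}) = 1$. Evaluating on $\partial_{s}$, $R$, $\xi_{\Gamma}$ and the lifts $\tilde{v}$ gives
\begin{equation}\label{Eq:Key}
d^{c}H = m(\eta - \alpha).
\end{equation}
As $\U$ is a surface, $d\eta$ is a multiple of $dH$. So differentiating \eqref{Eq:Key} and pulling back gives, in a conformal coordinate,
\begin{equation*}
\Delta(H \circ u) + b \cdot \nabla(H \circ u) = -m \ast u^{\ast}d\alpha \leq 0
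\end{equation*}
for a smooth vector field $b$. By the strong minimum principle, $H \circ u$ is constant near a local minimum, and $u^{\ast}d\alpha = 0$ there. Then $u$ covers a trivial cylinder, which lies over a critical point. This proves (1).

For (2), the form $d^{c}(H \circ u)$ is positive on the non-empty oriented boundary of $\Sigma_{0}$. By \eqref{Eq:Key} and Stokes' theorem,
\begin{equation*}
\int_{\partial\Sigma_{0}} u^{\ast}\eta > \int_{\partial\Sigma_{0}} u^{\ast}\alpha = \int_{\Sigma_{0}} u^{\ast}d\alpha + \sum(\text{actions of negative ends in } \Sigma_{0}) \geq 0.
\end{equation*}
The restriction of $\eta$ to the curve $\{H = t\}$ is closed, so the claim follows.
\end{proof}

\subsection{Confinement}

\begin{prop}\label{Prop:Confine}
There is a constant $\tau_{0}$, independent of $\tau_{1}$ and $\Lambda$, such that every curve $u$ lies in $\{ H \geq c,\ |\tau| < \tau_{0}\}$. If the positive end of $u$ is over $\pe$, then $u$ lies over $\pe$. If it is over $\ph^{\pm}$, then one of the following holds.
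\begin{enumerate}
\item $u$ lies over $\ph^{\pm}$.
\item $u$ lies in $\{|q| < \frac{1}{4}\}$, and all of its negative ends are over $\pe$.
\item $u$ lies in $\{\pm q > \frac{1}{4}\}$, and has no negative ends.
\end{enumerate}
\end{prop}

\begin{proof}
By (H1), the set $\{ H \geq \frac{3}{4},\ |\tau| \geq 2\}$ consists of two sides $\pm q \geq \frac{3}{4}$, on which $\alpha = \beta \pm d\tau$ for the appropriate Liouville form $\beta$. Let $\chi(\tau) \in [0, 1]$ vanish for $|\tau| \leq 2$ and equal $1$ for $|\tau| \geq 3$. Let $\vartheta_{\pm}$ equal $\pm\chi\, d\tau$ on the corresponding side and $0$ elsewhere. These are closed $1$-forms on $\{H > \frac{3}{4}\}$ which vanish near the ends of $u$.

\emph{Step 1: $H \circ u \geq c$.} Take a regular value $t \in (\frac{3}{4}, c)$ of $H \circ u$, and let $\Sigma_{0} = \{ H \circ u \leq t\}$. By Lemma \ref{Lemma:Orbits}, the curve $\{H = t\}$ has no closed component in the case of $M$. In the case of $Y^{\pm}$, a closed component meets the band, so it contains one of the two segments $\{ q = \pm t,\ |\tau| \geq 2\}$. The forms $\vartheta_{\pm}$ therefore detect the homology of $\{H = t\}$. They integrate to zero over $\partial\Sigma_{0}$, by Stokes' theorem on $\{H \circ u \geq t\}$. So in both cases $\Sigma_{0}$ is empty, by Lemma \ref{Lemma:Minimum}(2).

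\emph{Step 2: the bound on $\tau$.} On the two sides, $J$ is invariant under translation in $s$ and $\tau$, with compact quotient. For small $\kappa > 0$ it is tamed there by $d\alpha \pm \kappa\, ds \wedge d\tau$. Hence the closed form
\begin{equation*}
\omega = d\alpha + \kappa\, ds \wedge (\vartheta_{+} + \vartheta_{-})
\end{equation*}
is non-negative on complex lines and tames $J$ where $|\tau| \geq 3$. The pullback of $s\vartheta_{\pm}$ has compact support, so $\int u^{\ast}\omega = \int u^{\ast}d\alpha \leq L'$. By the monotonicity lemma \cite[\S 4.3]{Sikorav}, each unit $\tau$-interval beyond $|\tau| = 4$ which $u$ crosses contributes a fixed positive amount to this integral. Since $u$ is connected, this bounds $|\tau|$.

\emph{Step 3: the set $Z = \{ H \circ u = c\} \subset \Sigma$.} Suppose that $u$ does not lie over a saddle. By Lemma \ref{Lemma:Minimum}(1), $Z$ maps to the saddles. So $Z$ is discrete away from the punctures, and hence countable.

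Let $p \in Z$ be any point other than the positive puncture; it may be a negative puncture. Choose a small disk $\Delta$ about $p$ which omits the positive puncture and whose boundary misses $Z$. For a regular value $t$ slightly above $c$, the set $\Sigma_{0} = \Delta \cap \{ H \circ u \leq t\}$ lies in the interior of $\Delta$. Its boundary projects into a small neighborhood of a saddle, where the level curves are arcs. This contradicts Lemma \ref{Lemma:Minimum}(2).

Thus $H \circ u > c$ on all of $\Sigma$, except possibly at the positive puncture. In particular all negative ends are over $\pe$. By (H3), $u$ misses the lines $q = \pm\frac{1}{4}$. If the positive end is over $\ph^{\pm}$, we are therefore in case (2) or (3). If it is over $\pe$, then $u$ lies in $\{|q| < \frac{1}{4}\}$, and Lemma \ref{Lemma:Minimum}(1) gives $H \circ u \geq 1$. Since $\pe$ is an isolated point of $\{H \geq 1\}$, the curve lies over $\pe$.
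\end{proof}

From now on we fix $\tau_{1} > \tau_{0}$. Then a building with input over $\pe$ or $\ph^{\pm}$ involves only orbits over $\pe$ and $\ph^{\pm}$, with the same sign, and lies over $U^{\pm}$. These buildings are the same for $M$ and for $Y^{\pm}$.

\begin{rmk}
All curves in $\R \times M$ lie over a compact set, so SFT compactness \cite{BEHWZ} applies and $\A(\alpha, L')$ is defined. The form $\alpha$ has the boundary behavior used for sutured contact homology \cite{CGHH}. Indeed, for $t \in (\frac{3}{4}, c)$, the region $\{H \geq t,\ |\tau| \leq \tau_{1}\}$ is bounded by copies of $V^{\pm}$ transverse to $R$, and by Reeb trajectories joining their boundaries.
\end{rmk}

\subsection{The leading cylinder}\label{Sec:Leading}

\begin{lemma}\label{Lemma:Leading}
Suppose that a building with input $\ph^{\pm}_{\gamma}$ has a negative end at a copy of $\gamma'$. Then $a(\gamma') < a(\gamma)$, unless the building is a single cylinder from $\ph^{\pm}_{\gamma}$ to $\pe_{\gamma}$. Up to translation there is exactly one such cylinder, and it is regular.
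\end{lemma}

\begin{proof}
By Proposition \ref{Prop:Confine}, a curve with a negative end lies in $\{|q| \leq \frac{1}{4}\}$. There $d\ca$ is non-negative on complex lines, by \eqref{Eq:J}. So if its ends are copies of $\gamma$ and of $\gamma_{1}, \dots, \gamma_{r}$, then $a(\gamma) \geq \sum a(\gamma_{i})$. If $a(\gamma_{1}) = a(\gamma)$, the curve is a cylinder tangent to $\ker d\ca$. Its projection to $\Gamma$ then runs along $\gamma$, and $\gamma_{1} = \gamma$. Such a cylinder is trivial unless it goes from a saddle to $\pe$. Following the components of a building from the input to the given end proves the first claim.

A cylinder $u$ from $\ph^{\pm}_{\gamma}$ to $\pe_{\gamma}$ therefore lifts to the $4$-dimensional symplectization
\begin{equation*}
N = \R_{s} \times \{|q| < 2\} \times (\R/a(\gamma)\Z)_{t}, \qquad \partial_{t} = \cR,
\end{equation*}
which is holomorphically immersed in $\R \times M$. In $N$ it has index $1$ and one even end, so $c_{N} = 0$. By \S \ref{Sec:CurveFacts}(3), it is immersed and regular in $N$. Hence its $\R$-orbit is a component of the moduli space. Rotation in $t$ preserves $J$, so it acts on that component through a homomorphism $S^{1} \to \R$, which must be trivial. Thus $u$ is tangent to $\cR$, and also to
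\begin{equation*}
J\cR = -H^{-1}(\partial_{s} - \widetilde{\nabla H}),
\end{equation*}
where the gradient is taken for the metric $d\mu(\cdot, j\cdot)$. So $u$ is the cylinder over a gradient line from $\ph^{\pm}$ to $\pe$. Conversely, each such line gives a cylinder. There is exactly one: one ascending branch of the saddle enters the eye and converges to $\pe$, and by (H3) the other stays in $\{\pm q > \frac{1}{4}\}$.

It remains to check regularity normal to $N$. The normal operator acts on sections of $u^{\ast}\xi_{\Gamma}$ by $\zeta \mapsto (\nabla\zeta)^{0,1}$, where $\nabla$ is the flat symplectic connection given by the linearized flow of $\cR$. Its index is $\CZ(\gamma) - \CZ(\gamma) = 0$. For $\zeta$ in the kernel, the energy density of $\nabla\zeta$ is a constant multiple of the exact form $d(d\ca(\zeta, \nabla\zeta))$. So $\nabla\zeta = 0$, and $\zeta = 0$ because $\gamma$ is non-degenerate. The operator is therefore invertible.
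\end{proof}

\subsection{The product filling}

Write $(V, \beta)$ for $(V^{\pm}, \beta^{\pm})$, and consider
\begin{equation*}
X^{\pm} = \hV \times T^{\ast}S^{1}, \qquad \lambda = \beta + p\, d\tau.
\end{equation*}
Put $q = p/\rho$ and $K = \rho H(q, \tau)$. By (H1), $K = |p|$ where $|p| \geq 3\rho/2$. So $K$ extends over the skeleton of $V$ as a proper function, smooth where it is positive and homogeneous for the Liouville flow. On $\{K = 1\}$ we have $\rho = 1/H$ and $\lambda = \alpha$. Thus $X^{\pm}$ is a completed Liouville filling of $(Y^{\pm}, \alpha)$, with $s = \log K$ on its end. It contains $\hV = \{ p = \tau = 0\}$, whose end is the hypersurface over $\pe$.

Let $\rho'$ be a positive function on $\hV$ which equals $\rho$ at infinity. Extend the coordinates of \eqref{Eq:Product} from the end, to identify a neighborhood of $\hV$ with an open subset of $\hV \times \C_{w}$. We can do this so that $w$ is a positive multiple of $p/\rho' + i\tau$, and so that along $\hV$ the fibers are tangent to $T^{\ast}S^{1}$. The product of the given almost complex structure on $\hV$ with $i$ is then tame along $\hV$, hence near it. Extend it to a tame $J$ on $X^{\pm}$ which agrees at infinity with that of \S \ref{Sec:J}.

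\begin{lemma}\label{Lemma:Filling}
Every plane in $X^{\pm}$ asymptotic to an orbit $\pe_{\gamma}$ lies in $\hV$.
\end{lemma}

\begin{proof}
Lift the plane $u$ to $\hV \times T^{\ast}\R$, with its end at $\tau = 0$. The function $f = (p/\rho' + i\tau) \circ u$ is defined on the whole plane. Near its zeros, and near the puncture, it is a positive multiple of the holomorphic function $w \circ u$. Suppose that $f \not\equiv 0$. Then its zeros are isolated and have positive degree. But $w \circ u$ tends to $0$ at the puncture, so $f$ has negative winding number along large circles. This is a contradiction.
\end{proof}

To label curves in $X^{\pm}$, we use the projection to $\hV^{\pm} \subset W$. On $Y^{\pm}$ this corresponds to folding the double. On $U^{\pm}$ the fold is homotopic to the projection $M \to W$, by moving $q$ linearly. So the labels of a curve over $U^{\pm}$ agree in $M$ and in $Y^{\pm}$. The tangent bundles of all our targets are stably the pullbacks of $\xi|_{W}$, compatibly with the framings, so Chern numbers are functions of the labels as well.

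\section{Curve counts and proofs of the main results}\label{Sec:Proofs}

\subsection{Thickened moduli spaces}

\begin{prop}\label{Prop:Counts}
There are perturbative data for $\R \times M$, and for the trees in $\R \times Y^{\pm}$ and $X^{\pm}$ with input over $\pe$ or $\ph^{\pm}$, with the following properties.
\begin{enumerate}
\item The counts with input $\pe_{\gamma}$ in $\R \times M$ and $X^{\pm}$ are the given counts with input $\gamma$ in $\R \times \Gamma$ and $\hV^{\pm}$.
\item The counts with input $\pe_{\gamma}$ or $\ph^{\pm}_{\gamma}$ agree in $\R \times M$ and $\R \times Y^{\pm}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Inputs over $\pe$.} By Proposition \ref{Prop:Confine} and Lemma \ref{Lemma:Filling}, these buildings lie in the hypersurface $\{w = 0\}$, which is $\R \times \Gamma$ or $\hV^{\pm}$. Let $\mathcal{N}$ be a small product neighborhood of it, $\R$-invariant in the symplectization and on the end of the filling. Pull back each of the given thickening data by the projection to $\{w = 0\}$, giving the inhomogeneous terms zero $w$-component, and cut it off outside $\mathcal{N}$. We use only these data, and keep only the solutions lying in $\mathcal{N}$.

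For each curve $u$ in such a solution, $w \circ u$ is holomorphic and tends to $0$ at the positive puncture. At a negative puncture with local coordinate $\zeta$, we have $s = \frac{a}{2\pi}\log|\zeta| + O(1)$ with $a \leq L$. Hence
\begin{equation*}
|w \circ u| = O(e^{-2\delta s}) = O(|\zeta|^{-\delta a/\pi}).
\end{equation*}
Since $\delta L < \pi$, the singularity is removable. So $w \circ u$ is a holomorphic function on a compact connected, possibly nodal, curve, and it has a zero. It therefore vanishes identically. The thickened moduli spaces are thus exactly those of $\R \times \Gamma$ and $\hV^{\pm}$.

The linearized operator is the direct sum of the one in the hypersurface and the operator $\bar{\partial}$ acting on $w$. The same argument shows that the second summand is injective. With $r$ negative punctures, each end having normal Conley--Zehnder index $-1$, its index is $(1 - r) - 1 + r = 0$. So it is invertible, the regular loci agree, and the covering property holds.

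The orientation line of $\pe_{\gamma}$ is that of $\gamma$, tensored with the orientation line of a complex linear operator in the normal direction. Give the latter its complex orientation. Complex orientations are preserved by gluing and by rotating markers, and for an invertible operator they agree with the canonical orientation. So the oriented atlases agree. By (P2) we may use the given choices for these trees, which proves (1).

\emph{Inputs over $\ph^{\pm}$.} In the symplectizations, use the thickening data supported over $U^{\pm}$. Keep only the solutions lying over $U^{\pm}$ whose vertices with input over $\pe$ lie in $\mathcal{N}$. These conditions are open and compatible with subtrees. All the buildings lie over $U^{\pm}$, so any datum making one of them regular can be cut off to have support there. Hence the covering property holds. The resulting atlases for $M$ and $Y^{\pm}$ are identical.

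No tree with input over $\ph^{+}$ involves an orbit over $\ph^{-}$, and vice versa. So by (P2) we may continue the induction separately for the two signs, making the same choices in $M$ and in $Y^{\pm}$. This proves (2). Finally we continue it over the trees in $X^{\pm}$ with input over $\ph^{\pm}$. For these we use all thickening data, imposing the conditions above on symplectization vertices and on vertices with input over $\pe$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Lemma \ref{Lemma:Orbits}, $\A(\alpha, L')$ is freely generated by the $\pe_{\gamma}$, $\ph^{+}_{\gamma}$ and $\ph^{-}_{\gamma}$, where $\gamma$ runs over the generators of $\A$. By Propositions \ref{Prop:Confine} and \ref{Prop:Counts}(1), the $\pe_{\gamma}$ generate a sub-CDGA equal to $\A$. By Proposition \ref{Prop:Confine} and (P3), the $\pe_{\gamma}$ and $\ph^{\pm}_{\gamma}$ generate a sub-CDGA $\B^{\pm}$. Therefore
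\begin{equation*}
\A(\alpha, L') = \B^{+} \otimes_{\A} \B^{-}.
\end{equation*}
By Lemma \ref{Lemma:Leading} and (P3),
\begin{equation*}
\partial\ph^{\pm}_{\gamma} = c^{\pm}_{\gamma}\,\pe_{\gamma} + \big(\text{a polynomial in the } \pe_{\gamma'}, \ph^{\pm}_{\gamma'} \text{ with } a(\gamma') < a(\gamma)\big).
\end{equation*}
The coefficient $c^{\pm}_{\gamma}$ counts one regular cylinder with its choices of asymptotic markers. These contribute with the same sign, because the orbits are good. So $c^{\pm}_{\gamma}$ is a non-zero rational number. Thus $\B^{\pm}$ is a triangular extension of $\A$, and Lemma \ref{Lemma:Contractible} applies to it.

By Proposition \ref{Prop:Counts}, the filling $X^{\pm}$ defines an augmentation of $\B^{\pm}$ which restricts to $\epsilon^{\pm}$. It is a quasi-isomorphism by Lemma \ref{Lemma:Contractible}. Lemma \ref{Lemma:Pushout} now gives the main assertion. Statement (1) follows from Lemma \ref{Lemma:Null} applied to $\D$.

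For (2), let $(h_{i}\ca, L_{i})$ be $CH$-admissible. Replacing $\ca$ by $h_{i}\ca$ leaves the completions $\hV^{\pm}$ unchanged and replaces $q$ by $h_{i}q$. So our construction gives the following forms for the same $\xi$ on the same $M$:
\begin{equation*}
\alpha_{i} = \frac{h_{i}}{H_{\delta_{i}}(h_{i}q, \tau)}\,(\ca + q\, d\tau).
\end{equation*}
They all equal $\beta^{\pm} \pm d\tau$ near the skeleta, and the $\delta_{i}$ may be as small as we like. By \eqref{Eq:H0},
\begin{equation*}
0 \leq \frac{\partial}{\partial\log h}\log\frac{h}{H_{0}(hq, \tau)} \leq 1.
\end{equation*}
So with $H_{0}$ in place of $H_{\delta_{i}}$, the ratios of the forms to the first one would be non-increasing and would converge uniformly to a positive function. Also $H_{\delta}/H_{0} = 1 + O(\delta)$ uniformly. Hence if the $\delta_{i}$ decrease fast enough, the pairs
\begin{equation*}
\big((1 + 2^{-i})\alpha_{i},\ (1 + 2^{-i})L_{i}'\big)
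\end{equation*}
form a $CH$-admissible sequence, with twice its first form as the reference form. Multiplying a form and its action bound by a constant does not change the algebra.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Sublinear}]
Suppose that $\epsilon^{+}x \neq \epsilon^{-}x$ for a cycle $x$. The cycle $I^{+}x - I^{-}x$ is killed by the quasi-isomorphism $\pi$, so it is a boundary in $\A^{c}$. Its image in $\D$ is a non-zero scalar, so $H\D = 0$.

Conversely, suppose that $H\epsilon^{+} = H\epsilon^{-}$. Let $\partial_{1}$ be the linear part of $\partial$ on the span of the generators. In the sublinear case, \eqref{Eq:Cylinder} becomes
\begin{equation*}
\partial\hat{v} = \epsilon^{-}v - \epsilon^{+}v - \widehat{\partial_{1}v} \quad \text{in } \D.
\end{equation*}
If $\partial_{1}v = 0$, then $\partial v$ is a scalar, so $\partial v = \epsilon^{+}\partial v = 0$. Hence $\epsilon^{-} - \epsilon^{+}$ vanishes on $\ker\partial_{1}$, and equals $f \circ \partial_{1}$ for a homogeneous linear functional $f$. Then $\hat{v} \mapsto f(v)$ is an augmentation of $\D$, so $H\D \neq 0$.

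For the last statement, apply this to each term of the sequence from Theorem \ref{Thm:Main}(2). A sequential colimit of unital algebras vanishes iff some term does, and two maps out of a colimit differ iff they differ on some term.
\end{proof}

\end{document}
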